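\documentclass[preprint,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Spontaneous emission of a two-level atom in an arbitrary cavity:
exact spectra and ultimate efficiency of single-mode emission}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an excited two-level atom, subject to losses and pure
dephasing, that radiates into an arbitrary linear environment with
total coupling strength $g$. We give the exact spectra and photon
state for static environments. We then determine, for all values of
the parameters, the largest probability with which any environment,
static or modulated in time, can collect the photon in a single mode.
This is also the largest product of efficiency and
indistinguishability. It is reached by one resonant cavity of very
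high Q, opened at a well-chosen time, and it is at most $1/2$ when the
atomic linewidth exceeds $8g$. In the limit of strong dephasing and
small losses we obtain the whole optimal trade-off, which ends at an
indistinguishability of $1/3$ for unit efficiency, and we prove that
the switched cavity outperforms every static structure.
\end{abstract}

\maketitle

\section{Introduction}

A cavity changes both the rate at which an atom
radiates~\cite{Purcell} and the spectrum of the
radiation~\cite{Sanchez,Carmichael}. Auff\`eves, Besga, G\'erard and
Poizat~\cite{ABGP} computed the spontaneous emission (SE) spectra of
an atom and a monomode cavity with arbitrary linewidths and detuning.
They found that a cavity narrower than the atom imposes its own
frequency and linewidth on the photons that it emits, and suggested
using this good cavity regime in single photon sources. Pure dephasing
reinforces the effect~\cite{Cui,Naesby,Yamaguchi,AGP}, and Iyoda
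{\it et al.}~\cite{Iyoda} obtained the full state of the photon in the
monomode problem with dephasing.

Grange {\it et al.}~\cite{Grange} showed that a good cavity can
funnel the emission of a very broad emitter into nearly
indistinguishable photons, and cavity-enhanced indistinguishability
has since been observed at room temperature~\cite{Husel}. The usual
figure of merit is the product of the efficiency $\beta$ and the
indistinguishability $I$. It has been studied for one
cavity~\cite{Grange,Wein}, for two cascaded cavities, which do
better~\cite{Choi}, and recently for nested plasmonic and dielectric
resonators~\cite{Fasoulakis}. Each of these works treats a given
architecture, as do the limits derived for phonon
scattering~\cite{IlesSmith} and for internal cavity
losses~\cite{Goto}. The structure-independent bounds
of~\cite{Nadarloo} concern scattering at a fixed frequency by static
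optics. To our knowledge, it has remained open how far the good cavity
effect can be pushed by adding resonators or by modulating them.

In this paper we answer this question. We first extend the spectra
of~\cite{ABGP} to arbitrary static environments with dephasing, by
combining known methods. Our main result, equation~(\ref{main}), is
the exact maximum of $\beta I$ over all linear environments of given
coupling strength, with any number of modes and any time dependence.
Two further results, equations~(\ref{tradeoff}) and~(\ref{static}),
bound $I$ at each efficiency and bound $\beta I$ for static
structures.

Section II presents the model and the spectra. Section III relates the
emitted state to indistinguishability and to an absorption experiment.
Section IV gives the optimum for emission in a single mode, and
section V deals with the strong dephasing regime. The three bounds are
proved in appendices A, B and C.

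\section{Computation of the emitted state and spectra}

We denote by $\ket{e}$ the initial state, in which the atom is excited
and the field is empty, and we set $E=\ket{e}\bra{e}$. The atom has
frequency $\omega_0$. It decays at a rate $\gamma$ into a channel of
losses that is not collected, and undergoes Markovian pure dephasing
at a rate $\gamma^*$. Its linewidth is $\Gamma=\gamma+\gamma^*>0$.

All the other modes form the environment, whose one-photon space is
${\cal F}$. This space contains the resonators as well as the
waveguides and absorbers into which they leak. In the rotating wave
approximation, the one-excitation part $\rho$ of the density matrix
obeys $\rho(0)=E$ and
\begin{equation}\label{master}
\begin{array}{l}
\dot\rho=-i[\omega_0E+H_F,\rho]+[K,\rho]+{\cal D}\rho,\\[1mm]
{\displaystyle K=\ket{\bg}\bra{e}-\ket{e}\bra{\bg},\qquad
{\cal D}\rho=-\frac{\Gamma}{2}(E\rho+\rho E)+\gamma^*E\rho E.}
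\end{array}
\end{equation}
Here $H_F$ generates a unitary evolution of ${\cal F}$, and
$\ket{\bg}\in{\cal F}$ is the vector of the coupling constants. The
quantities $\omega_0$, $H_F$ and $\ket{\bg}$ may depend on time in any
prescribed way. The only constraint is
\begin{equation}\label{constraint}
\|\bg(t)\|\le g,
\end{equation}
with $g>0$. For a monomode cavity $g$ is the usual coupling constant.
For cascaded cavities it is the coupling to the first one. In general
$\|\bg\|^2$ is the sum of the squared couplings to all the modes.

In the rest of this section the environment is static. Its modes are
labelled by a frequency $\omega$ and an output channel $j$, with
couplings $g_j(\omega)$. We write $J_j=|g_j|^2$ and assume that
$J=\sum_jJ_j$ is bounded, with $\int J\,d\omega=g^2$.

If the term $\gamma^*E\rho E$ is removed from~(\ref{master}), the
state remains a pure state $\ket{\chi(t)}$. It describes a classical
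oscillator of linewidth $\Gamma$ coupled to the environment, as
in~\cite{ABGP}. Treating the removed term as a source, and writing
$p=\bra{e}\rho\ket{e}$, we get
\begin{equation}\label{renewal}
\rho(t)=\ket{\chi(t)}\bra{\chi(t)}
+\gamma^*\int_0^tdt'\,p(t')\ket{\chi(t-t')}\bra{\chi(t-t')}.
\end{equation}
This is the resummation used in~\cite{Iyoda} for one mode. The
amplitude $c=\langle e|\chi\rangle$ is found as usual by eliminating
the field~\cite{Lambropoulos}. One has
$\int_0^\infty c(t)e^{i\omega t}dt=iG(\omega)$, with
\begin{equation}\label{G}
G(\omega)=\frac{1}{\omega-\omega_0+i\Gamma/2-\Sigma(\omega)},\qquad
\Sigma(\omega)=\int\frac{J(\omega')\,d\omega'}{\omega-\omega'+i0}.
\end{equation}
At long times, the amplitude of $\ket{\chi}$ in the mode $(j,\omega)$
tends to $ig_j(\omega)G(\omega)$ in the interaction picture. We define
\begin{equation}\label{N}
C(\nu)=\int_0^\infty|c(t)|^2e^{i\nu t}dt
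=\int\frac{d\omega}{2\pi}G(\omega+\nu)G^*(\omega),\qquad
N(\nu)=\frac{1}{1-\gamma^*C(\nu)}.
\end{equation}
Since $d\|\chi\|^2/dt=-\Gamma|c|^2$, we have
\begin{equation}\label{balance}
\Gamma C(0)+\int J|G|^2d\omega=1,
\end{equation}
so that $\gamma^*C(0)<1$. The atomic element of~(\ref{renewal}) then
shows that $p$ is integrable and that
$\hat p(\nu)=\int_0^\infty p\,e^{i\nu t}dt$ satisfies $\hat p=CN$ and
$1+\gamma^*\hat p=N$. A wave packet restarted at time $t'$ acquires
the phase $e^{i\omega t'}$. The final state of the photon is therefore
\begin{equation}\label{state}
\rho_{jj'}(\omega,\omega')=g_j(\omega)G(\omega)\,
g_{j'}^*(\omega')G^*(\omega')\,N(\omega-\omega').
\end{equation}
Its diagonal gives the probability $P_j$ and the normalized spectrum
$S_j$ of each channel. The atomic channel of losses is treated in the
same way, as a flat continuum of density $\gamma/2\pi$:
\begin{equation}\label{spectra}
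P_jS_j(\omega)=N(0)J_j(\omega)|G(\omega)|^2,\qquad
P_{at}S_{at}(\omega)=N(0)\frac{\gamma}{2\pi}|G(\omega)|^2.
\end{equation}
By~(\ref{balance}) the probabilities add up to one.

For a monomode cavity of complex frequency
$\tilde\omega_{cav}=\omega_{cav}-i\kappa/2$, one has
$J=g^2\kappa/(2\pi|\omega-\tilde\omega_{cav}|^2)$ and
$G=(\omega-\tilde\omega_{cav})/[(\omega-\lambda_+)(\omega-\lambda_-)]$,
where $\lambda_\pm$ are the roots of
$(\omega-\omega_0+i\Gamma/2)(\omega-\tilde\omega_{cav})=g^2$.
Equations~(\ref{spectra}) then reduce to the spectra of~\cite{ABGP}
for $\gamma^*=0$, and to the cavity spectrum of~\cite{AGP,Iyoda} for
$\gamma^*>0$.

\section{Relation to indistinguishability and absorption}

We return to environments that may depend on time. Let $\rho_F$ be the
restriction of $\rho(T)$ to ${\cal F}$, at an arbitrarily late time
$T$. The collected state is $\rho_c=M\rho_FM^\dagger$, where $M$ is
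any operator of norm at most one. It describes the choice of output
channels and any filter, time gate or frequency converter. The
eigenvalues $n_1\ge n_2\ge\dots$ of $\rho_c$ are the occupations of
the modes in which the photon is delivered. The efficiency and the
Hong-Ou-Mandel indistinguishability are
\begin{equation}\label{betaI}
\beta=\sum_in_i,\qquad I=\frac{1}{\beta^2}\sum_in_i^2,
\qquad\mbox{whence}\qquad\beta I\le n_1.
\end{equation}
If $\Pi'$ is a projector of rank $k$, then $M^\dagger\Pi'M$ lies
between $0$ and a projector of rank at most $k$. Therefore
\begin{equation}\label{kyfan}
n_1+\dots+n_k\le\sup_\Pi\Tr[\Pi\rho(T)],
\end{equation}
where $\Pi$ runs over the projectors of rank at most $k$ in
${\cal F}$. This is the wave form of the brightness
theorem~\cite{Zhang}. It limits what can be done to the light once it
has been emitted. Our task is to bound the right-hand side, in which
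the environment acts back on the atom.

From now on we use the interaction picture with respect to
$\omega_0E+H_F$. This preserves ${\cal D}$, ${\cal F}$
and~(\ref{constraint}), and leaves
$\dot\rho={\cal L}\rho=[K,\rho]+{\cal D}\rho$. The evolution is
positive and does not increase the trace. A change $\delta\bg(t)$ thus
modifies $\rho(T)$ by at most $2\int_0^T\|\delta\bg\|dt$ in trace
norm. To bound $\Tr[\Pi\rho(T)]$, it is consequently enough to treat
step functions $\bg(t)$. We may then take ${\cal F}$ to be the
finite-dimensional space spanned by their values and by the range of
$\Pi$.

Since ${\cal D}$ is its own adjoint, we also have
\begin{equation}\label{adjoint}
\Tr[\Pi\rho(T)]=\bra{e}X(T)\ket{e},\qquad
\frac{dX}{ds}={\cal L}^\dagger X=-[K(T-s),X]+{\cal D}X,\qquad X(0)=\Pi.
\end{equation}
This is again the master equation, with the coupling $-\bg(T-s)$.
Emitting into a mode $\ket{u}$ is thus exactly as probable as being
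excited by one photon prepared in $\ket{u}$ in the reversed
environment. A similar reversal is familiar from quantum
memories~\cite{Gorshkov}.

\section{Optimal emission in a single mode}

\subsection{General case}

Consider first one lossless resonant mode $\ket{v}$, with
$\ket{\bg}=g\ket{v}$. Its population $f$, the coherence
$y=\re\bra{v}\rho\ket{e}$ and the atomic population obey
\begin{equation}\label{bloch}
\dot p=-\gamma p-2gy,\qquad\dot f=2gy,\qquad
\dot y=-\frac{\Gamma}{2}y+g(p-f),
\end{equation}
with $p(0)=1$ and $f(0)=y(0)=0$. Equivalently,
\begin{equation}\label{laplace}
\int_0^\infty f(t)e^{-zt}dt=
\frac{2g^2}{z(z+\gamma)(z+\Gamma/2)+2g^2(2z+\gamma)}.
\end{equation}
Let $t_*$ be the first positive zero of $\dot f$, with $t_*=\infty$ if
there is none, and let $\Lambda=f(t_*)$.

In appendix A we prove that {\it for every environment
satisfying~(\ref{constraint}), every time $T$ and every normalized
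mode $\ket{u}\in{\cal F}$,}
\begin{equation}\label{single}
\bra{u}\rho(T)\ket{u}\le\Lambda.
\end{equation}
By~(\ref{betaI}) and~(\ref{kyfan}), it follows that
$\beta I\le n_1\le\Lambda$.

The bound is approached as closely as desired by Q-switching, a
technique demonstrated in photonic crystals~\cite{Tanaka} and proposed
for the shaping of single photons~\cite{Su}. One keeps the cavity
closed until $t_*$ (or for a long time if $t_*=\infty$). One then
opens it at a rate $\kappa$ and collects its output during a time
$t_1$. In this second stage the coupling to the atom changes the state
by at most $2gt_1$ in trace norm, and ${\cal D}$ does not act on
$\rho_F$. When $gt_1\to0$ and $\kappa t_1\to\infty$, the content of
the cavity is transferred to one travelling mode, so that
$\beta\to\Lambda$ and $I\to1$. We arrive at our main result, valid for
all $g$, $\gamma$ and $\gamma^*$:
\begin{equation}\label{main}
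\sup\,\beta I=\sup\,n_1=\Lambda.
\end{equation}
The suprema run over all environments, modulations and collection
optics. Auxiliary resonators, delay lines and frequency sweeps cannot
improve on one switched cavity.

Inequality~(\ref{single}) is linear in $\rho$. It therefore survives
an average over any additional, independent classical noise, such as
slow spectral diffusion or a jitter of the excitation time.

\subsection{Case without dephasing}

For the atom of~\cite{ABGP}, $\gamma^*=0$ and
$f=(g/\Omega)^2e^{-\gamma t/2}\sin^2\Omega t$, with
$\Omega^2=g^2-\gamma^2/16$. Hence
\begin{equation}
\Lambda=\exp\left[-\frac{2\gamma\arccos(\gamma/4g)}
{\sqrt{16g^2-\gamma^2}}\right],
\end{equation}
continued analytically for $\gamma\ge4g$. A static resonant cavity has
the efficiency
$4g^2\kappa/[(\kappa+\gamma)(4g^2+\kappa\gamma)]$~\cite{Cui,AGP},
whose maximum over $\kappa$ is $(1+\gamma/2g)^{-2}$. At $\gamma=4g$,
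for instance, this is $1/9$, while $\Lambda=e^{-2}$. For $\gamma\gg g$
both behave as $4g^2/\gamma^2$, so that the simple good cavity is
asymptotically optimal for an atom broadened by losses alone.

\subsection{Case with dephasing}

Suppose now that the whole linewidth $\Gamma$ is due to dephasing, and
call $f_0$ the corresponding solution of~(\ref{bloch}). The difference
$d=1-2f_0$ obeys $\ddot d+(\Gamma/2)\dot d+4g^2d=0$, with $d(0)=1$ and
$\dot d(0)=0$. It decreases monotonically to zero if $8g\le\Gamma$.
Otherwise it reaches its minimum at $t_0=4\pi/\sqrt{64g^2-\Gamma^2}$.
The optimum is
\begin{equation}\label{Lambda0}
\Lambda_0=\left\{\begin{array}{ll}
{\displaystyle\frac12}&\mbox{if }8g\le\Gamma,\\[3mm]
{\displaystyle\frac12+\frac12
\exp\left(-\frac{\pi\Gamma}{\sqrt{64g^2-\Gamma^2}}\right)}
\quad&\mbox{if }8g>\Gamma.
\end{array}\right.
\end{equation}

This formula also controls the general case. Replacing
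$(\gamma,\gamma^*)$ by $(0,\Gamma)$ adds the source $\gamma E\rho E$
to~(\ref{master}). This adds to $\rho(t)$ a positive operator of trace
$\gamma\int_0^tp\,dt'\le\gamma t$. Thus, for all $t$,
\begin{equation}\label{sandwich}
f_0(t)-\gamma t\le f(t)\le f_0(t),\qquad\mbox{and}\qquad
\Lambda\le\Lambda_0.
\end{equation}
In particular, {\it no linear environment gives $\beta I>1/2$ unless
$g>\Gamma/8$}. Likewise $\beta I\ge0.9$ requires $g>1.76\,\Gamma$, and
$\beta I\ge0.99$ requires $g>19\,\Gamma$. Physically, dephasing only
tends to equalize the populations of the atom and of a mode. Going
beyond one half takes a vacuum Rabi oscillation.

As an example, take the silicon vacancy center of~\cite{Choi}, with
$\gamma^*=2500\gamma$ and $g=500\gamma$. The optimized designs of that
work (table I of the arXiv version, with $Q\le5\times10^5$) give
$\beta I=0.27$ for one cavity and $\beta I=0.31$ for two cascaded
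cavities. Equations~(\ref{Lambda0}) and~(\ref{sandwich}), with
$t=t_0$, give $0.536<\Lambda<0.541$.

\subsection{Symmetrical situation}

By~(\ref{adjoint}), $\Lambda$ is also the largest probability with
which a single photon can excite the atom, whatever the shape of the
photon and the structure around the atom. If $8g\le\Gamma$, one photon
can never invert the atomic population.

\section{Emission in the strong dephasing regime}

\subsection{Modulated case}

An efficiency larger than $\Lambda$ requires the collection of several
modes. Suppose that $4g<\Gamma$, and let
\begin{equation}\label{x}
x=\frac{4g}{\Gamma+\sqrt{\Gamma^2-16g^2}}<1,
\end{equation}
which is close to $2g/\Gamma$ for $g\ll\Gamma$. In appendix B we prove
that {\it for every environment satisfying~(\ref{constraint}) and
every $k\ge1$,}
\begin{equation}\label{several}
n_1+\dots+n_k\le\frac{1-2^{-k}}{1-x}.
\end{equation}

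To turn this into a bound on $I$, we define $I_0(1)=1/3$ and, for
$k\ge0$,
\begin{equation}\label{I0}
I_0(\beta)=\frac{(1-4^{-k})/3+(\beta-1+2^{-k})^2}{\beta^2}
\qquad\mbox{if}\quad1-2^{-k}<\beta\le1-2^{-k-1}.
\end{equation}
This is the indistinguishability for the occupations
$1/2,1/4,1/8,\dots$, truncated when their sum reaches $\beta$. Let
$b_i$ be that sequence truncated at the sum $(1-x)\beta$, and let
$a_i=(1-x)n_i$. By~(\ref{several}), all the partial sums of $b_i-a_i$
are nonnegative. The sequence $a_i+b_i$ decreases to zero, so
summation by parts gives $\sum_i(b_i-a_i)(b_i+a_i)\ge0$. This reads
\begin{equation}\label{tradeoff}
I\le I_0\big((1-x)\beta\big).
\end{equation}

Conversely, take $\gamma=0$ and $8g\le\Gamma$, and repeat the cycle of
section IV. Each loading stage, if long compared with $\Gamma/g^2$,
shares the remaining excitation equally and incoherently between the
atom and the emptied cavity. The successive pulses have occupations
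$1/2,1/4,\dots$. Keeping the first ones and attenuating the last one
yields $I_0(\beta)$. By the argument leading to~(\ref{sandwich}),
losses do not affect a finite number of cycles when
$\gamma\Gamma/g^2\to0$.

Since $I_0$ is continuous, {\it it is the exact optimal trade-off in
the limit $g/\Gamma\to0$, $\gamma\Gamma/g^2\to0$}. The best
indistinguishability is $1$ up to $\beta=1/2$, then $5/9$ at
$\beta=3/4$, $3/7$ at $\beta=7/8$ and $1/3$ at $\beta=1$.

\subsection{Static case}

The designs of~\cite{ABGP,Grange,Wein,Choi,Fasoulakis} involve no
modulation. Consider any static environment as in section II, of which
some channels are collected, without a time gate. Static filters are
counted as part of the environment. Using the exact
state~(\ref{state}), we prove in appendix C that {\it if
$\epsilon=4g^2/\Gamma^2\le1$, then}
\begin{equation}\label{static}
\beta I\le\frac{7/8+\epsilon}{2-\epsilon}.
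\end{equation}
The right-hand side tends to $7/16$ for $g\ll\Gamma$, and is at most
$15/31$ for $8g\le\Gamma$. Throughout this range, the switched cavity
therefore outperforms every static structure if $\gamma$ is small
enough.

This happens for the model parameters $\gamma^*=10^4\gamma$ and
$g=500\gamma$, also used in~\cite{Choi}. Equation~(\ref{static}) gives
$\beta I<0.445$ for any static structure, while~(\ref{sandwich}) at
$t=0.02/\gamma$ gives $\Lambda>0.47$.

Table~\ref{summary} collects the results for strong dephasing and
small losses. Its first line follows from the formula
of~\cite{Grange}, which in this limit reads
$I=\kappa R/[(\kappa+R)(\kappa+2R)]$ with $R=4g^2/\Gamma$, and is
largest at $\kappa=\sqrt2R$.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
&Best $\beta I$&Best $I$ for $\beta\to1$\\
\hline
One static cavity~\cite{Grange}&$3-2\sqrt2\simeq0.17$&$3-2\sqrt2$\\
\hline
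All static environments&$\le7/16$&$\le1/3$\\
\hline
All environments&$1/2$&$1/3$\\
\hline
\end{tabular}
\caption{\it Performance in the limit $g\ll\Gamma$,
$\gamma\ll g^2/\Gamma$. The last line is reached by one switched
cavity.}\label{summary}
\end{table}

\section{Conclusion}

We have obtained the SE spectra of a dephased atom in an arbitrary
static environment, and the exact limit to the emission in a single
mode in any linear environment. This limit is the first maximum of the
population of one closed resonant cavity, and a Q switch converts that
population into a pure travelling photon. For a strongly dephased
emitter with small losses, switching nearly triples the product
$\beta I$ of the best static monomode cavity, and no further linear
engineering can add to it.

The optimum supposes an ideal switch, whereas the upper bounds hold
for imperfect devices too. To exceed them at given $g$, one must leave
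the model~(\ref{master}), for instance through re-excitation,
measurement and feedback, or a phonon bath that does not act as white
noise. We have not determined the exact trade-off for $\beta>\Lambda$
at finite $g/\Gamma$, nor the exact static optimum. The constant
$7/16$ is probably not the best possible.

\appendix

\section{Bound for one mode}

This appendix proves~(\ref{single}). We construct a function of $\rho$
that cannot increase, whatever the coupling. The strategy is that of
the return functions of optimal control, used for relaxing spins
in~\cite{Khaneja}. As explained in section III, we take ${\cal F}$ of
finite dimension and $\bg(t)$ piecewise constant. We also assume
$\gamma>0$. The case $\gamma=0$ follows by letting $\gamma\to0$ at
fixed $\Gamma$, because $\rho(T)$ is continuous in $\gamma$ and
$\Lambda\le\Lambda_0$.

{\it Reference trajectory.} Let ${\cal L}_v$ be the generator for
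$\ket{\bg}=g\ket{v}$. The solution of $X'={\cal L}_v^\dagger X$ with
$X(0)=\ket{v}\bra{v}$ is a positive matrix in the plane of $\ket{e}$
and $\ket{v}$. Its elements $\bar p=X_{ee}$, $\bar f=X_{vv}$ and
$\bar y=X_{ev}$ obey
\begin{equation}\label{ref}
\bar p'=-\gamma\bar p+2g\bar y,\qquad\bar f'=-2g\bar y,\qquad
\bar y'=-\frac{\Gamma}{2}\bar y+g(\bar f-\bar p),
\end{equation}
where primes denote $d/ds$. By~(\ref{adjoint}), $\bar p(s)=f(s)$. This
function starts as $g^2s^2$. It is integrable, since
$(\bar p+\bar f)'=-\gamma\bar p$, so $0<t_*<\infty$. On $(0,t_*]$ we
have $\bar p'\ge0$ and $\bar p>0$, hence $\bar y>0$.

Let $m\ge0$ and $m+\Delta$ be the eigenvalues of this matrix. On
$[0,t_*]$ we have $\Delta>0$, and we can write
\begin{equation}
\bar p=m+\Delta\sin^2\theta,\qquad\bar f=m+\Delta\cos^2\theta,\qquad
\bar y=\Delta\sin\theta\cos\theta,
\end{equation}
with smooth functions such that $\theta(0)=0$ and $0<\theta<\pi/2$ for
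$s>0$. The eigenvector of $m$ is
$\cos\theta\ket{e}-\sin\theta\ket{v}$, and the commutator does not
move the eigenvalues. Thus
\begin{equation}
m'=-\gamma\bar p\cos^2\theta+\Gamma\bar y\sin\theta\cos\theta
=\ell\cos^2\theta,\qquad\ell=\gamma^*\bar p-\Gamma m.
\end{equation}
Now $\ell(0)=0$ and $\ell'+\Gamma\ell\cos^2\theta=\gamma^*\bar p'\ge0$,
so $\ell\ge0$. We obtain the key property
\begin{equation}\label{mono}
m'\ge0\quad\mbox{on }[0,t_*].
\end{equation}
At $t_*$ we have $\bar p''\le0$, so that~(\ref{ref}) gives
\begin{equation}\label{end}
\bar p'(t_*)=0,\qquad\bar f'(t_*)\le0,\qquad\bar y'(t_*)\le0.
\end{equation}

{\it The function $V$.} Let $\openone$ be the identity of the whole
one-excitation space, and consider the compact family of operators
\begin{equation}\label{family}
X=m(s)\openone+\Delta(s)\ket{\psi}\bra{\psi},\qquad0\le s\le t_*,\quad
\|\psi\|=1,\quad|\langle e|\psi\rangle|\le\sin\theta(s).
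\end{equation}
Let $V(\rho)$ be the maximum of $\Tr(X\rho)$ over this family. Taking
$s=0$ shows that $V(\rho)\ge\bra{u}\rho\ket{u}$ for every mode
$\ket{u}$. Moreover $V(E)=\max_s\bar p(s)=\Lambda$. It remains to show
that $V(\rho(t))$ does not increase.

It is enough to prove that
\begin{equation}\label{goal}
\Tr(X{\cal L}\rho)\le0\quad\mbox{whenever $X$ maximizes }\Tr(X\rho).
\end{equation}
Indeed, if $X_h$ is a maximizer at time $t+h$, then
$V(\rho(t+h))-V(\rho(t))\le\Tr[X_h(\rho(t+h)-\rho(t))]$. Every limit
point of $X_h$ for $h\to0^+$ is a maximizer at time $t$.
By~(\ref{goal}), the upper right derivative of the continuous function
$V(\rho(t))$ is then nonpositive. This is Danskin's
argument~\cite{Danskin}.

Fix a maximizer. Up to a phase,
$\ket{\psi}=\sin\phi\ket{e}+\cos\phi\ket{v}$, with
$0\le\phi\le\theta(s)$ and $\ket{v}$ a unit vector of ${\cal F}$.
Write $y=\re\rho_{ve}$. Changing $\ket{v}$ into $-\ket{v}$ cannot
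increase $\Tr(X\rho)$, so $y\sin\phi\ge0$. The two parts of
$\Tr(X{\cal L}\rho)$ are
\begin{eqnarray}
\Tr(X{\cal D}\rho)&=&-\gamma X_{ee}\rho_{ee}
-\Gamma\Delta\,y\sin\phi\cos\phi\ \le\ 0,\label{diss}\\
\Tr(X[K,\rho])&=&\Delta\bra{\psi}[K,\rho]\ket{\psi}
=2\Delta\,\re\bra{\psi}K\rho\ket{\psi}.\label{ham}
\end{eqnarray}
We shall compare $X$ with the members of the family that have the same
$\ket{v}$, a parameter $r$ and the angle $\theta(r)$. For them
$\Tr(X\rho)$ equals
\begin{equation}\label{Phi}
\Phi(r)=\bar p(r)\rho_{ee}+\bar f(r)\rho_{vv}+2\bar y(r)y
+m(r)\rho_\perp,
\end{equation}
where $\rho_\perp=\Tr\rho-\rho_{ee}-\rho_{vv}\ge0$. There are three
cases.

{\it (i) $s>0$ and $\phi<\theta(s)$.} The vectors
$e^{-\eta K}\ket{\psi}$ are allowed for small $\eta$ of either sign.
Expression~(\ref{ham}) is the derivative of $\Tr(X\rho)$ along this
path, so it vanishes. Then~(\ref{goal}) follows from~(\ref{diss}).

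{\it (ii) $s>0$ and $\phi=\theta(s)$.} The vector $\ket{\psi}$
maximizes $\bra{\psi}\rho\ket{\psi}$ under the constraints
$\|\psi\|=1$ and $\bra{\psi}E\ket{\psi}\le\sin^2\theta$. Their
gradients $\ket{\psi}$ and $E\ket{\psi}$ are independent, since
$0<\theta<\pi/2$. There are thus real Lagrange multipliers $a$ and
$b\ge0$ such that $\rho\ket{\psi}=a\ket{\psi}+bE\ket{\psi}$. As $K$ is
antihermitian, (\ref{ham}) becomes
\begin{equation}
\Tr(X[K,\rho])=2b\bar y\,\re\langle v|\bg\rangle\le2b\bar yg,
\end{equation}
with equality for $\ket{\bg}=g\ket{v}$. The operator $X$ coincides
with the reference matrix in the plane of $\ket{e}$ and $\ket{v}$, and
${\cal L}_v^\dagger$ annihilates its part orthogonal to this plane.
Therefore
\begin{equation}\label{plane}
\Tr(X{\cal L}\rho)\le\Tr(X{\cal L}_v\rho)
=\bar p'\rho_{ee}+\bar f'\rho_{vv}+2\bar y'y.
\end{equation}
If $s<t_*$, maximality gives $\Phi'(s)\le0$. The right-hand side
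of~(\ref{plane}) is $\Phi'(s)-m'\rho_\perp$, which is nonpositive
by~(\ref{mono}). If $s=t_*$, it is nonpositive by~(\ref{end}), since
$y\ge0$.

{\it (iii) $s=0$.} Here $X=\ket{v}\bra{v}$, and we can choose the
phase of $\ket{v}$ so that $y=|\rho_{ve}|$. Maximality gives
$\Phi'(0)=2gy\le0$, hence $\rho_{ve}=0$. Then
$\Tr(X{\cal L}\rho)=2\,\re(\langle v|\bg\rangle\rho_{ev})=0$.

This proves~(\ref{goal}), and hence
$\bra{u}\rho(T)\ket{u}\le V(\rho(T))\le V(E)=\Lambda$.

\section{Bound for several modes}

This appendix proves~(\ref{several}), again in finite dimension with a
piecewise constant coupling. Equation~(\ref{adjoint}) reads
$X'=AX+XA^\dagger+\gamma^*X_{ee}E$, with $A=-K-\Gamma E/2$, and $X(0)$
is a projector of rank $k$ in ${\cal F}$. We shall dominate $X$ by a
multiple of the identity plus an operator of rank at most $k$. We set
\begin{equation}
\alpha=\frac{1+x}{1+x^2},\qquad\mu=\alpha(1-x),\qquad
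\xi=\frac{1}{1+\mu}=\frac{1+x^2}{2}.
\end{equation}

{\it Construction.} We define a number $m(s)$ and a positive operator
$Z(s)$ by $m(0)=0$, $Z(0)=X(0)$ and
\begin{equation}\label{Z}
m'=\alpha\Gamma Z_{ee},\qquad Z'=AZ+ZA^\dagger-\mu\Gamma Z_{ee}\Pi_Z,
\end{equation}
where $\Pi_Z$ projects on the range of $Z$. To see that a solution
exists, let $U(s)$ be the propagator of $\chi'=A\chi$, restricted to
the range of $X(0)$. It is injective. With $Z=UBU^\dagger$ and $B>0$,
we have $\Pi_Z=U(U^\dagger U)^{-1}U^\dagger$, and~(\ref{Z}) becomes
the linear equation
$B'=-\mu\Gamma(UBU^\dagger)_{ee}(U^\dagger U)^{-1}$. We follow it
until $B$ becomes singular, restrict $U$ to the range of $B$, and
continue. This happens at most $k$ times.

{\it The range of $Z$ stays close to ${\cal F}$.} Every vector in this
range is the value of a solution of $\chi'=A\chi$ starting in
${\cal F}$. Its atomic and field components obey
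$\chi_e'=\langle\bg|\chi_F\rangle-\Gamma\chi_e/2$ and
$\chi_F'=-\chi_e\bg$. The ratio $h=|\chi_e|/\|\chi_F\|$ starts from
zero, and its right derivative satisfies
\begin{equation}
h'\le g(1+h^2)-\Gamma h/2.
\end{equation}
The number $x$ is a root of the right-hand side, so $h\le x$ at all
times. Hence $w=\bra{e}\Pi_Z\ket{e}\le x^2/(1+x^2)\le1/2$.

{\it Domination.} For any vector $\varphi$, the Cauchy-Schwarz
inequality gives
\begin{equation}
|\langle e|\varphi\rangle|^2\le\left(1-w+\frac{w}{x}\right)
\left(\|(\openone-\Pi_Z)\varphi\|^2+x\|\Pi_Z\varphi\|^2\right).
\end{equation}
The first factor is at most $\alpha$, so that
$E\le\alpha\openone-\mu\Pi_Z$. Let $Y=m\openone+Z$. Using
${\cal L}^\dagger\openone=-\gamma E$ and $\gamma^*\le\Gamma$, we find
\begin{equation}
Y'-{\cal L}^\dagger Y=\Gamma Z_{ee}(\alpha\openone-\mu\Pi_Z)
-\gamma^*Z_{ee}E+\gamma mE\ge0.
\end{equation}
The adjoint evolution preserves positivity and $Y(0)=X(0)$. Therefore
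$X\le Y$ at all times.

{\it A decreasing quantity.} Let $z_1\ge\dots\ge z_r>0$ be the nonzero
eigenvalues of $Z$, and define
\begin{equation}
W=m+\alpha\sum_{i=1}^r\xi^iz_i.
\end{equation}
This function is continuous, including at the times when $r$ drops.
Let $w_i$ be the squared overlap of $\ket{e}$ with the $i$th
eigenvector, so that $Z_{ee}=\sum_iw_iz_i$. The right derivatives of
the eigenvalues are $z_i'=-\Gamma w_iz_i-\mu\Gamma Z_{ee}$, provided
that degenerate eigenvectors are chosen to diagonalize $Z'$ within
their eigenspace. Since $\mu\sum_{i=1}^r\xi^i=1-\xi^r$, we get
\begin{equation}
W'=\alpha\Gamma\sum_{i=1}^r(\xi^r-\xi^i)w_iz_i\le0.
\end{equation}
Finally $Z_{ee}\le wz_1\le z_1/2$, while $\alpha\xi=(1+x)/2$. Thus
\begin{equation}
X_{ee}\le m+Z_{ee}\le W\le W(0)=\frac{1-\xi^k}{1-x}
\le\frac{1-2^{-k}}{1-x}.
\end{equation}
Together with~(\ref{kyfan}) and~(\ref{adjoint}), this
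proves~(\ref{several}).

\section{Bound for static environments}

This appendix proves~(\ref{static}). Let $s(\omega)$ be the sum of
$J_j|G|^2$ over the collected channels, and
$\sigma=\int s\,d\omega>0$. Equation~(\ref{state}) gives
\begin{equation}\label{purity}
\beta=N(0)\sigma,\qquad
\beta^2I=\iint s(\omega)s(\omega')|N(\omega-\omega')|^2
d\omega\,d\omega'.
\end{equation}
The imaginary part of $1/G$ is $\Gamma/2+\pi J$. It follows that
\begin{equation}\label{sbounds}
s\le\frac{J}{(\Gamma/2+\pi J)^2}\le\frac{1}{2\pi\Gamma},\qquad
\sigma\le\int J|G|^2d\omega\le\frac{4g^2}{\Gamma^2}=\epsilon.
\end{equation}

Let $q=\gamma^*C(0)$, so that $N(0)=1/(1-q)$, and let
$r(\nu)=\re\hat p(\nu)$. From $|C(\nu)|\le C(0)$ we get
$|N-1|\le q|N|$, and therefore
\begin{equation}\label{Nbound}
(1-q^2)|N|^2\le|N|^2-|N-1|^2=1+2\gamma^*r.
\end{equation}
The evolution~(\ref{master}) is a semigroup of contractions for the
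Hilbert-Schmidt norm, because ${\cal D}$ multiplies the blocks of
$\rho$ by $-\gamma$, $-\Gamma/2$ or $0$. As $p(t)=\Tr[E\rho(t)]$ is a
diagonal element of this semigroup, $\hat p$ is the boundary value of
a diagonal element of its resolvent, and $r\ge0$. Moreover
$r\le\tau=\hat p(0)$, and Fourier inversion gives
$\int r\,d\nu=\pi p(0)=\pi$.

We now bound
${\cal J}=\iint s(\omega)s(\omega')r(\omega-\omega')d\omega\,d\omega'$.
The Riesz rearrangement inequality~\cite{Lieb} states that such an
integral of three nonnegative functions does not decrease when each is
replaced by its symmetric decreasing rearrangement. After this step,
each function is integrated against the convolution of the other two,
which is symmetric decreasing. The integral can then only increase if
each in turn is replaced by the centered rectangle of the same area
and of the largest allowed height.

For $s$ this rectangle has height $1/(2\pi\Gamma)$ and width
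$B=2\pi\Gamma\sigma$. For $r$ it has height $\tau$ and width
$L=\pi/\tau$. We obtain
\begin{equation}
{\cal J}\le\frac{\sigma}{2\Gamma}\,\frac1L\int_{-L/2}^{L/2}
\max\left(1-\frac{|\nu|}{B},0\right)d\nu.
\end{equation}
By~(\ref{balance}), $\Gamma\sigma\tau=\Gamma C(0)\beta\le1$, so that
$L\ge B/2$. The average of the triangle is then at most $7/8$, and
${\cal J}\le7\sigma/(16\Gamma)$.

Let $\eta=\gamma^*/\Gamma\le1$. Equations~(\ref{balance})
and~(\ref{sbounds}) give $q\ge\eta(1-\epsilon)$.
Inserting~(\ref{Nbound}) into~(\ref{purity}), we find
\begin{equation}
\beta I\le\frac{\sigma^2+2\gamma^*{\cal J}}{(1+q)\sigma}
\le\frac{\epsilon+7\eta/8}{1+\eta(1-\epsilon)}.
\end{equation}
The last expression increases with $\eta$, since
$\epsilon(1-\epsilon)<7/8$. Its value at $\eta=1$ is the
bound~(\ref{static}).

\end{document}
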